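# Stable manifolds under summable hyperbolicity: $C^1$ maps, every dimension, and a logarithmic threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holland and Luzzatto constructed stable curves for $C^2$ surface maps, assuming the convergence of four series, three of which involve second derivatives. We show that these three can be deleted, and that stable curves then exist for $C^1$ maps in any ambient dimension. For stable manifolds of dimension at least two, we prove existence when a transverse distortion grows at most like the logarithm of the singular value gap, along a subsequence. A $C^\infty$ counterexample shows that no higher power of the logarithm is allowed. Finally, for $C^2$ surface diffeomorphisms, one series evaluated on a single orbit suffices.

## 1. Setting and known results

Let $M$ be a smooth Riemannian manifold of dimension $s+u$, with $s,u\ge1$. Let $\varphi$ be a map of $M$, possibly with singularities. Fix an orbit $z_k=\varphi^k z$ and numbers $\varepsilon_k>0$, and put
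$$N_k=\{x: d(\varphi^jx,z_j)<\varepsilon_j\ \text{ for }0\le j<k\}.$$
Throughout, **$\varphi^k$ is assumed to be a $C^1$ local diffeomorphism on $N_k$**. By induction, these sets are open.

Let $\sigma_1\ge\dots\ge\sigma_{s+u}$ be the singular values of $A_k(x)=D\varphi^k(x)$, and set
$$F_k=\sigma_u,\qquad E_k=\sigma_{u+1},\qquad H_k=E_k/F_k,\qquad Q_k=\|A_kA_{k+1}^{-1}\|.$$
Where $H_k<1$, let $S_k(x)$ be the span of the $s$ most contracted singular directions. It depends continuously on $x$. The letter $C$ denotes constants that may change from line to line.

### The theorem of Holland and Luzzatto

In [HL], $s=u=1$ and the maps are $C^2$. Let $p_k,q_k,\tilde p_k$ be the suprema over $x\in N_k$ of $\|D\varphi\|$, $\|(D\varphi)^{-1}\|$, $\|D^2\varphi\|$ at $\varphi^kx$. Put
$$\gamma_k=\sup_{N_k}H_k,\qquad \gamma_k^*=\sup_{N_k}E_k,\qquad \tilde\gamma_k=\gamma_k^*+2\sup_{N_k}F_k\sum_{i\ge k}p_iq_i\gamma_{i+1}.$$
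Their distortion $\delta_k$ is the supremum over $N_k$ of the sum of a determinant term and
$$\frac{E_k}{F_k^2}\sum_{j<k}\|D^2\varphi(\varphi^jx)\|\,\|D\varphi^{k-j-1}(\varphi^{j+1}x)\|\,F_j^2. \tag{1}$$
In particular, $\delta_k$ bounds $E_k\|D^2\varphi^k\|/F_k^2$. They assume
$$\sum_k\left(p_kq_k\gamma_{k+1}+\tilde p_kq_k^5p_k^3\gamma^*_{k+1}+p_k^5q_k^5\delta_k+p_k^2q_k^2\delta_{k+1}\right)<\infty, \tag{$*$}$$
$$\tilde\gamma_j+4\Big(\sup_{N_j}F_j\Big)p_kq_k\gamma_{k+1}<\Gamma\varepsilon_j\qquad(k\text{ large},\ j\le k). \tag{$**$}$$
They obtain a $C^{1+\mathrm{Lip}}$ curve through $z$ on which $\varphi^k$ has Lipschitz constant $O(\tilde\gamma_k)$.

### Later work

Luzzatto, Veconi and War [LVW] study the same singular directions for $C^2$ surface maps, under exponential assumptions.

Other stable manifold theorems under weak hyperbolicity are due to Climenhaga–Pesin [CP], Bento–Silva [BS] and Ben Ovadia [BO], and, on surfaces, to Crovisier–Pujals [CrP] and Crovisier–Lyubich–Pujals–Yang [CLPY]. These start from a splitting, cone field or direction along an orbit, and require quantitative control of the nonlinearity. The $C^1$ theorem of Cao–Mi–Zou [CMZ] requires a continuous invariant splitting and a hyperbolic measure. These hypotheses are of a different kind from those of [HL], and we do not claim to subsume them.

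Closest to our higher-dimensional result is the integrability theorem of Luzzatto–Türeli–War [LTW]. It concerns a bundle on an open set, and assumes that it has $C^1$ approximations that are asymptotically involutive. Our limit bundle exists only on $\bigcap N_k$, which may have empty interior. We assume nothing about its involutivity.

## 2. Results

For $j\le k$, define
$$R_{j,k}(x)=\max_{0\ne v\perp S_k(x)}\frac{|A_jv|}{|A_kv|}\ \le\ \frac{\|A_j\|}{F_k}.$$
Our main hypothesis involves first derivatives only.

**(H)** There are $k_0\ge1$ and $\Gamma$ such that $H_k<1$ on $N_k$ for $k\ge k_0$, and
$$c_j:=\sum_{i\ge\max(j,k_0)}\ \sup_{N_{i+1}}\,Q_iE_{i+1}R_{j,i}\ \le\ \Gamma\varepsilon_j\qquad\text{for all }j\ge0 .$$

Under (H), the planes $S_k$ converge uniformly on $\bigcap N_k$ to a field $S_\infty$ (Lemma 1).

For $s\ge2$ we need a second hypothesis. Take a chart at $z$ with coordinates in $\mathbb R^s\times\mathbb R^u$, such that the *vertical* space $V=0\times\mathbb R^u$ is transverse to $S_\infty(z)$. For a vertical segment $I\subset N_k$, let $\ell_k(I)$ be the length of the path $\varphi^k|_I$. Let
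$$a_k\ge\sup_{N_k}E_k,\qquad m_k=\inf_{N_k}F_k,\qquad \Lambda_k=\log(m_k/a_k).$$

**(N)** There are a constant $\Gamma$ and an infinite set $K$ of indices, along which $\Lambda_k\to\infty$, such that for $k\in K$:

- **(N1)** $a_kR_{j,k}\le\Gamma\varepsilon_j$ on $N_k$, for all $j<k$.
- **(N2)** Every vertical segment $I=[x,y]\subset N_k$ with $\ell_k(I)\le a_k/(\Gamma\Lambda_k)$ satisfies $d(\varphi^kx,\varphi^ky)\ge\ell_k(I)/\Gamma$.

Condition (N1) is the analogue of the second term of $(**)$. Condition (N2) says that very short vertical segments are not folded.

To compare (N2) with $(*)$, suppose that $M$ is Euclidean and $\varphi^k$ is $C^2$. The counterpart of $\delta_k$ is
$$\Delta_k=a_k\sup_{x\in N_k,\ 0\neq v\in V}\frac{|D^2\varphi^k(x)(v,v)|}{|A_k(x)v|^2}.$$
The curve $\varphi^k(I)$ has curvature at most $\Delta_k/a_k$. A curve of total curvature at most $1$ has chord at least half its length. Hence
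$$\Delta_k=O(\Lambda_k)\text{ along }K\quad\Longrightarrow\quad\text{(N2)}.$$
So the distortion, which is summable in [HL], may here tend to infinity.

> **Theorem A.** Assume (H). If $s\ge2$, assume also (N).
>
> (a) There is an embedded $s$-dimensional $C^1$ open disc $W$, with $z\in W\subset\bigcap N_k$, which is tangent to $S_\infty$ and satisfies
> $$d(\varphi^kx,\varphi^ky)\le Cc_k\,d(x,y)\qquad(x,y\in W,\ k\ge0).$$
> In particular, if $c_k\to0$, then $W$ lies in the stable set of $z$.
>
> (b) Suppose moreover that (N) holds with $a_k\ge c_k$, and that the inequality in (N2) holds whenever $\ell_k(I)\le a_k/\Gamma$. Then, for small $\theta>0$, the connected component of $z$ in $\{y:d(\varphi^jy,z_j)\le\theta c_j\ \forall j\}$ is a neighbourhood of $z$ in $W$.

> **Corollary.** On a surface, the two conditions
> $$\sum_k p_kq_k\gamma_{k+1}<\infty,\qquad \tilde\gamma_k\le\Gamma\varepsilon_k$$
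> give a $C^1$ curve through $z$ on which $\varphi^k$ has Lipschitz constant $O(\tilde\gamma_k)$. The maps need only be $C^1$.

*Proof.* Since $p_kq_k\ge1$, we have $\gamma_k\to0$. Since $F_{i+1}\le p_iF_i$, we have $Q_iE_{i+1}R_{j,i}\le F_j\,p_iq_i\gamma_{i+1}$. Thus $c_0<\infty$ and $c_j\le\tilde\gamma_j$ for $j\geq1$, so (H) holds. ∎

We make three comparisons with [HL].

1. **Regularity.** Under the full condition $(*)$, the fields $S_k$ have uniformly bounded derivatives [HL, Lemma 4], so $W$ is $C^{1+\mathrm{Lip}}$. Under (H) alone, $C^1$ is optimal: conjugate a linear saddle by a $C^1$ diffeomorphism.

2. **Rates.** Suppose that $F_k\asymp k^b$ and $E_k\asymp k^{-a}$ on $N_k$, with $b>0$, bounded $p_k,q_k$, constant $\varepsilon_k$, and $\|D^2\varphi\|\asymp1$. Then (1) is at least a constant times $k^{1-a}$, so $(*)$ forces $a>2$. The Corollary gives a stable curve for all $a>1$. At $a=1$, even linear contraction can fail. The matrices $A_k=\begin{pmatrix}1/k&0\\1&k^b\end{pmatrix}$ have these rates and bounded $(A_{k+1}A_k^{-1})^{\pm1}$, but $A_kv\not\to0$ for every $v\ne0$.

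3. **Uniqueness.** Part (b) replaces the assertion in [HL] that the curve equals $\bigcap N_k$ when $F_k\to\infty$. That assertion needs an extra hypothesis. For a linear Anosov map of $\mathbb T^2$ and large constant $\varepsilon_k$, the intersection is $\mathbb T^2$.

The next theorem shows that the Corollary has no direct analogue for general $s$, and that the exponent $1$ in $\Delta_k=O(\Lambda_k)$ is sharp.

> **Theorem B.** For every $\kappa>0$ there are a $C^\infty$ diffeomorphism $\varphi$ of $\mathbb R^{19}$, with all derivatives of $\varphi^{\pm1}$ bounded, and a point $z$ with the following properties. For $s=18$, $u=1$ and $\varepsilon_k=1$, condition (H) holds, (N1) holds for all large $k$, and for some $c>0$,
> $$\Lambda_k\to\infty,\qquad c_k+m_k^{-1}\le Ce^{-ck^{1/3}},\qquad \Delta_k=O(\Lambda_k^{1+\kappa}).$$
> Nevertheless, there is no $C^1$ hypersurface through $z$ on which the iterates $\varphi^k$ are uniformly Lipschitz.

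We have not minimized the dimension. We do not know whether (N2) is needed when $s=2$.

If one keeps the $C^2$ assumption, one can instead remove the neighbourhoods $N_k$ and condition $(**)$. The series below is, up to constants, the sum of (1) at the single point $z$, with $\|D^2\varphi\|$ replaced by its upper bound.

> **Theorem C.** Let $\varphi$ be a $C^l$ diffeomorphism of a closed surface, $2\le l<\infty$. Evaluate $E_k,F_k,H_k$ at $z$, and let $G_{j,k}=\|D\varphi^{k-j}(z_j)\|$. Suppose that
> $$\sum_{k\ge0}\frac{E_k}{F_k^2}\sum_{j\le k}G_{j,k}F_j^2<\infty .$$
> Then there are a summable positive sequence $r_k\le CF_k\sum_{i\ge k}H_i$ and a $C^l$ curve $W$ through $z$ on which $\varphi^k$ is $Cr_k$-Lipschitz. For small $\theta>0$, every $y$ with $d(\varphi^ky,z_k)\le\theta r_k$ for all $k$ lies in $W$.

## 3. Proof of Theorem A

### 3.1. Linear estimates

Since $R_{0,i}=1/F_i$, the case $j=0$ of (H) gives
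$$\omega_j:=\sum_{i\ge j}\sup_{N_{i+1}}Q_iE_{i+1}/F_i\longrightarrow0 .$$
The following lemma is in the spirit of the proof of Oseledets' theorem in [R].

**Lemma 1.** *Let $k_0\le j<k$ and $x\in N_k$, and let $v\in S_k(x)$ be a unit vector. Then $\operatorname{dist}(v,S_j(x))\le\omega_j$ and $|A_jv|\le c_j$.*

*Proof.* Put $v_k=v$. Going downwards, let $v_i$ be the orthogonal projection of $v_{i+1}$ on $S_i$, and let $f_i=v_{i+1}-v_i$. Then $|v_i|\le1$. The images of $S_i$ and $S_i^\perp$ under $A_i$ are orthogonal, so
$$|A_if_i|\le|A_iv_{i+1}|\le Q_i|A_{i+1}v_{i+1}|\le Q_iE_{i+1}.$$
Thus $|f_i|\le Q_iE_{i+1}/F_i$, and summing gives the first claim.

For the second, write $v=v_{j+1}+\sum_{j<i<k}f_i$. Since $R_{j,j}=1$, we get $|A_jv|\le\sum_{j\le i<k}R_{j,i}Q_iE_{i+1}\le c_j$. ∎

After an affine change of coordinates preserving the vertical direction, we may assume that $z=0$ and $S_\infty(z)=\mathbb R^s\times0$. Let $\pi$ be the projection on $\mathbb R^s$.

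Fix $k_1\ge k_0$ with $\omega_{k_1}$ small. Decrease $\varepsilon_0$ so that the closed $\varepsilon_0$-ball is compact, lies in the chart and in the original $N_{k_1}$, and has $S_{k_1}$ almost constant on it. We keep the original numbers $c_j,a_k,m_k$, so this only affects $\Gamma$. On this ball the Euclidean and Riemannian norms are equivalent.

By Lemma 1, for $k\ge k_1$ and $x\in N_k$, the plane $S_k(x)$ is the graph of a linear map $L_k(x):\mathbb R^s\to\mathbb R^u$ of norm at most $1$. Write $\hat w=(w,L_k(x)w)$. After enlarging $\Gamma$, we have on $N_k$
$$|A_j\hat w|\le\Gamma\min(c_j,\varepsilon_j)|w|\quad(j<k), \tag{2}$$
$$\omega_i':=\sup_{k\ge i}\,\sup_{N_k}\|L_k-L_i\|\longrightarrow0. \tag{3}$$
For the finitely many $j<k_0$, inequality (2) holds because $A_j$ is bounded on the ball.

If (N) holds, then for large $k\in K$, all $j<k$ and all $v\in V$, we also have
$$|A_k\hat w|\le\Gamma a_k|w|,\qquad m_k|v|\le\Gamma|A_kv|,\qquad a_k|A_jv|\le\Gamma\varepsilon_j|A_kv|. \tag{4}$$
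The first inequality is immediate. For the others, write $v=e+f$ with $e\in S_k$ and $f\perp S_k$. Uniform transversality gives $|v|\le C|f|$, and $|A_kv|\ge|A_kf|\ge m_k|f|$. This proves the second inequality. Also
$$|A_jv|\le Cc_j|e|+R_{j,k}|A_kf|\le(Cc_j/m_k+R_{j,k})|A_kv|,$$
so the third follows from (N1) and $a_k\le m_k$.

A continuous map on an open set can be approximated by smooth maps within any prescribed positive continuous error. We replace $L_k$ by a smooth approximation, with error at most $1/k$ and small enough that (2)–(4) persist with a larger $\Gamma$. The limit $L_\infty$, whose graph is $S_\infty$, is unchanged. We take $\Gamma$ to be an integer. Enlarging $\Gamma$ preserves (N2).

### 3.2. Lifting paths

Fix a large $k$, in $K$ if (N) is assumed. On $N_k$ define
$$\mu(x)=\mu_k(x)=\max_{j<k}\,d(\varphi^jx,z_j)/\varepsilon_j .$$
For $t<1$, the set $\{\mu\le t\}$ is compact. To see this, start with the closed $t\varepsilon_0$-ball and impose the remaining constraints one at a time. The $j$-th constraint is a closed condition on a compact subset of $N_j$.

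Let $\gamma$ be a polygonal path in $\mathbb R^s$ of length $|\gamma|$, starting at $\pi x$. Its *lift* from $x$ solves $\dot x=(\dot\gamma,L_k(x)\dot\gamma)$. We denote the endpoint of the lift by $\gamma\cdot x$. By (2), $\mu$ changes by at most $\Gamma|\gamma|$ along the lift. So the lift exists whenever $\mu(x)+\Gamma|\gamma|<1$.

Put $r=1/(300\Gamma^4)$, and define $g_k(w)=[0,w]\cdot z$ for $|w|\le r$.

**Proposition 2.** *There are numbers $\eta_k\to0$ such that*
$$\big|\,[w,w']\cdot g_k(w)-g_k(w')\,\big|\le\eta_k\qquad(|w|,|w'|\le r).$$

If $s=1$, this holds with $\eta_k=0$, by uniqueness for smooth ODEs. This is why curves need no hypothesis beyond (H).

### 3.3. Proof of Proposition 2 under (N)

Write $\Lambda=\Lambda_k$, assume $\Lambda\ge12$, and set
$$\rho=\frac{a_k}{\Gamma\Lambda},\qquad \tau=\frac1{8\Gamma^3\Lambda}.$$
By (4), along the lift of a path of length at most $\tau$, the point $\varphi^kx$ moves by at most $\Gamma a_k\tau=\rho/(8\Gamma)$.

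Call a pair $(x,y)$ *close* if $\pi x=\pi y$, $[x,y]\subset N_k$ and $\ell_k([x,y])<\rho$. For a close pair, (4) gives
$$\operatorname*{osc}_{[x,y]}\mu\le1/\Lambda,\qquad |x-y|\le\Gamma\rho/m_k\le e^{-\Lambda}. \tag{5}$$

**Lemma 3.** *Let $(x_t,y_t)$ be a continuous family of pairs in $\{\mu\le\frac12\}$, indexed by a connected space. Suppose that $\pi x_t=\pi y_t$ and $d(\varphi^kx_t,\varphi^ky_t)<\rho/\Gamma$ for all $t$. If one pair is close, then all are.*

*Proof.* Being close is an open condition. By (5), the segments of close pairs in the family lie in the compact set $\{\mu\le\frac34\}$. A limit $[x_t,y_t]$ of such segments therefore lies in $N_k$ and has $\ell_k\le\rho$. Now (N2) gives $\ell_k([x_t,y_t])\le\Gamma d(\varphi^kx_t,\varphi^ky_t)<\rho$. So the condition is also closed. ∎

**Lemma 4.** *Let $(x,y)$ be close, let $|\gamma|\le n\tau$, and suppose that $\max_{[x,y]}\mu+2n/\Lambda\le\frac12$. Then*
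$$|\gamma\cdot x-\gamma\cdot y|\le(2\Gamma)^ne^{-\Lambda}.$$

*Proof.* We use induction on $n$. The case $n=0$ is (5).

For $n\ge1$, split $\gamma$ into an initial part $\gamma'$ of length at most $\tau$ and a remainder of length at most $(n-1)\tau$. Cut $[x,y]$ into $2\Gamma$ segments, each with $\ell_k<\rho/(2\Gamma)$.

Lift $\gamma'$ from the two endpoints of one of these segments. Throughout the motion, the distance between their $\varphi^k$-images is less than
$$\frac\rho{2\Gamma}+2\cdot\frac\rho{8\Gamma}<\frac\rho\Gamma .$$
By Lemma 3, the resulting pair is close. On its segment, $\mu$ exceeds $\max_{[x,y]}\mu$ by at most $\Gamma\tau+1/\Lambda\le2/\Lambda$. Apply the inductive hypothesis to each of the $2\Gamma$ resulting pairs, and add. ∎

Now let $n=\lceil3r/\tau\rceil\le24\Gamma^3r\Lambda+1$. Consider the map
$$[0,1]^2\to\mathbb R^s,\qquad(\alpha,\beta)\mapsto\alpha\big(w+\beta(w'-w)\big).$$
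Its partial derivatives are bounded by $r$ and $2r$. It sends each monotone staircase from $(0,0)$ to $(1,1)$ in the $n\times n$ grid to a polygonal path of length at most $3r$.

The two extreme staircases give the paths $0\to w\to w'$ and $0\to w'$. We can pass from one to the other by $n^2$ moves, each across one cell. A move replaces a subpath of length at most $\tau$ by another such subpath with the same endpoints.

Consider one move, and let $x$ be the endpoint of the lift from $z$ of the common initial part. The linear homotopy $\gamma_t$ between the two subpaths fixes their endpoints and has $|\gamma_t|\le\tau$. So the $\varphi^k$-images of $\gamma_0\cdot x$ and $\gamma_t\cdot x$ are within $\rho/(4\Gamma)$ of each other. At $t=0$ the two points coincide. By Lemma 3, the pair $(\gamma_0\cdot x,\gamma_1\cdot x)$ is close.

Lemma 4 applies to this pair and the common final part of the two paths, because
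$$3\Gamma r+\frac1\Lambda+\frac{2n}\Lambda\le51\Gamma^3r+\frac3\Lambda\le\frac12 .$$
Summing over the moves, we may take $\eta_k=n^2(2\Gamma)^ne^{-\Lambda}$. Since $24\Gamma^3r\log(2\Gamma)\le\frac12$, we have $\eta_k\le C\Lambda^2e^{-\Lambda/2}\to0$. ∎

This balance between a small defect and its exponential amplification also underlies [LTW]. Compare also Yao's Frobenius theorem for log-Lipschitz bundles [Y].

### 3.4. Passing to the limit

We use compactness, as in Peano's existence theorem. Proposition 2 gives
$$|g_k(w)-g_k(w')|\le C|w-w'|+\eta_k.$$
By a diagonal argument, a subsequence converges uniformly to a Lipschitz map $g$ with $\pi g(w)=w$ and $g(0)=z$. For $k\ge j$, the map $g_k$ takes values in the compact set $\{\mu_j\le\frac12\}$. So does $g$, for every $j$. Thus $W=g(\{|w|<r\})$ lies in $\bigcap N_j$.

The lifts of $[w,w']$ from $g_k(w)$ have endpoints converging to $g(w)$ and $g(w')$. By (2), for each fixed $j$,
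$$d(\varphi^jg(w),\varphi^jg(w'))\le\Gamma c_j|w-w'|. \tag{6}$$

Fix a large $i$. Along these lifts, $\|L_k-L_i\|\le\omega_i'$. Moreover $L_i$ is continuous at $g(w)$, and $\|L_i-L_\infty\|\le\omega'_i$ there. Integrating the lift equation and letting $k\to\infty$ gives
$$\limsup_{w'\to w}\frac{\big|g(w')-g(w)-\big(w'-w,\ L_\infty(g(w))(w'-w)\big)\big|}{|w'-w|}\le2\omega_i' .$$
Let $i\to\infty$. Since $L_\infty\circ g$ is continuous, $W$ is a $C^1$ graph tangent to $S_\infty$. Together with (6), this proves (a).

For (b), redefine closeness using $\rho=a_k/(4\Gamma)$. The oscillation of $\mu$ on the segment of a close pair is then at most $\frac14$. Under the hypothesis of (b), Lemma 3 holds with the same proof.

Let $Y$ be the component in question. For small $\theta$, independent of $k$, every $y\in Y$ satisfies $\mu(y)\le\frac12$ and $|\pi y|\le C\theta<r$. By (6), it also satisfies
$$d(\varphi^ky,\varphi^kg(\pi y))\le C\theta c_k<\rho/\Gamma .$$
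The pair $(y,g(\pi y))$ is close for $y=z$, hence for all $y\in Y$. Therefore $|y-g(\pi y)|\le\Gamma\rho/m_k\to0$, and $Y\subset W$. Conversely, (6) shows that $Y$ contains a neighbourhood of $z$ in $W$. ∎

## 4. Proof of Theorem B

We obtain the exponent $1+2\kappa$, which suffices since $\kappa$ is arbitrary. Put $D_n=n^{1+2\kappa}$ for $n\ge1$. We first build a plane field that is very well approximated by almost involutive fields but has no integral surface through the origin. We then realize it dynamically.

Call a sequence of smooth maps $f_n$ *tame* if, for each $l\ge1$, the derivatives of $f_n$ of order $l$ are bounded by $2^{C_ln}$.

Write points of $\mathbb R^3$ as $(x,y)$ with $x=(x_1,x_2)$. A field of covectors $L=L^1dx_1+L^2dx_2$ on $\mathbb R^3$ determines vector fields $X_a=\partial_{x_a}+L^a\partial_y$ for $a=1,2$. For smooth $L$, define $\Omega(L)$ by $[X_1,X_2]=\Omega(L)\partial_y$.

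### 4.1. The plane field

**Lemma 5.** *There are a bounded continuous $L$ and a tame sequence $L_n$ such that*
$$|L_n-L|\le CD_n2^{-n},\qquad|\partial_yL_n|\le CD_n,\qquad|\Omega(L_n)|\le C2^{-n},$$
*and such that $dg=L(x,g(x))$, $g(0)=0$, has no $C^1$ solution near $0$.*

*Proof.* **A model.** We take a field with nontrivial holonomy and collapse the region where it is not involutive. Choose smooth functions as follows.

- The function $b:\mathbb R\to\mathbb R$ has compact support, $b'\le1$, and $b(Y)=Y$ on $[-1,1]$.
- The function $\beta\ge0$ is supported in $(-1,1)$, with $\beta(0)>0$.
- We set $\chi(x)=\chi_1(x_1)\chi_2(x_2)$. Here $\chi_1\ge0$ is nonzero and supported in $[-\frac12,\frac12]$, while $\chi_2=0$ on $(-\infty,-\frac12]$ and $\chi_2=1$ on $[\frac12,\infty)$.
- The function $\rho:\mathbb R^2\to[0,1]$ vanishes exactly on $|x|\le1$. It equals $\exp(-(|x|-1)^{-1/\kappa})$ just outside the unit circle, and equals $1$ for $|x|\ge2$.

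Then $|d\rho|\le C\rho\,(1+\log(1/\rho))^{1+\kappa}$. For $0<\epsilon\le\frac12$, put
$$\rho_\epsilon=\epsilon+(1-\epsilon)\rho\ \ge\ \max(\epsilon,\rho),\qquad \lambda_\epsilon=(\log(1/\epsilon))^{1+\kappa}.$$
Considering the cases $\rho\ge\epsilon$ and $\rho\le\epsilon$ separately gives $|d\rho|\le C\lambda_\epsilon\rho_\epsilon$.

Let $T(x,Y)=Y-(1-\rho_\epsilon(x))b(Y)$. Since $\partial_YT\ge\rho_\epsilon$, each $T(x,\cdot)$ is a diffeomorphism of $\mathbb R$. For $|Y|\le1$ we have $T=\rho_\epsilon Y$. Define $K_\epsilon$ by
$$K_\epsilon(x,T(x,Y))=G(x,Y):=b(Y)\,d\rho_\epsilon+\rho_\epsilon\,\beta(Y)\chi\,dx_1 .$$
The vector fields of $K_\epsilon$ are the images of $\partial_{x_1}+\beta\chi\,\partial_Y$ and $\partial_{x_2}$ under $(x,Y)\mapsto(x,T)$. The bracket of the latter two fields is $-\beta\,\partial_{x_2}\chi\,\partial_Y$, which is supported where $\partial_YT=\epsilon$. Also $|\partial_YG|\le C\lambda_\epsilon\rho_\epsilon$. Hence
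$$|K_\epsilon|\le C,\qquad|\Omega(K_\epsilon)|\le C\epsilon,\qquad|\partial_yK_\epsilon|\le C\lambda_\epsilon .$$

Differentiating the definition of $K_\epsilon$ in $\epsilon$ gives
$$\partial_\epsilon K_\epsilon=\partial_\epsilon G-(\partial_yK_\epsilon)\,\partial_\epsilon T=O(\lambda_\epsilon).$$
So $K_\epsilon$ converges uniformly to a continuous $K_0$, with $|K_\epsilon-K_0|\le C\epsilon\lambda_\epsilon$.

All these fields vanish unless $x\in(-2,2)\times(-2,\infty)$. For $x_2\ge2$ they equal $\beta(y)\chi_1(x_1)\,dx_1$.

**Copies accumulating at the origin.** For $i\ge0$, let $r_i=4^{-i}$ and $B_i=r_i^2\,2^{-r_i^{-1/\kappa}}$. Put
$$K^{(i)}_\epsilon(x,y)=\frac{B_i}{r_i}K_\epsilon\Big(\frac x{r_i}-(5,0),\ \frac y{B_i}\Big),$$
$$L=\sum_iK_0^{(i)},\qquad L_n=\sum_{i:\ 1/r_i\le n^\kappa}K^{(i)}_{2^{-n}} .$$
The summands are supported over the disjoint half-strips $[3r_i,7r_i]\times[-2r_i,\infty)$.

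The rescaling multiplies the size of a field by $B_i/r_i\le1$, its $y$-derivative by $1/r_i$, and $\Omega$ by $B_i/r_i^2\le1$. Indices omitted from $L_n$ have $B_i/r_i\le2^{-n}$. The three estimates follow, and $L$ is continuous as a uniform limit.

Since $\partial_YT\ge\epsilon$, implicit differentiation bounds each derivative of $K_\epsilon$ by a constant times a power of $1/\epsilon$. Indices included in $L_n$ have $r_i\ge n^{-\kappa}$ and $B_i\ge n^{-2\kappa}2^{-n}$. So $L_n$ is tame.

**There is no solution.** Suppose that $g$ is a solution, and take $i$ large. The field $L$ vanishes over both polygonal paths
$$(0,0)\to(0,-3r_i)\to(tr_i,-3r_i)\to(tr_i,3r_i),\qquad t=3,\,7.$$
So $g(3r_i,3r_i)=g(7r_i,3r_i)=0$. On the segment joining these two points,
$$\partial_{x_1}g=\frac{B_i}{r_i}\,\beta(g/B_i)\,\chi_1(x_1/r_i-5)\ge0 .$$
Hence $g$ vanishes on the whole segment. This contradicts the same equation, because $\beta(0)\chi_1\not\equiv0$. ∎

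### 4.2. Oscillating maps

Let $X_a$ and $X_a^n$ be the vector fields of $L$ and $L_n$. The next lemma uses spirals in the manner of Nash [Na].

**Lemma 6.** *There is a tame sequence $\Psi_n:\mathbb R^3\to\mathbb C^4$ such that, uniformly on $\mathbb R^3$,*
$$|\Psi_n|=1,\qquad|\partial_y\Psi_n|\asymp2^n,\qquad|\partial_y^2\Psi_n|\le C4^n,\qquad|X_a\Psi_n|\le CD_n .$$

*Proof.* For $q\in\mathbb Z^2$, let $U_q$ be the square with centre $q/D_n$ and side $2/D_n$. Define $\theta=\theta_q$ on $U_q\times\mathbb R$ by
$$\theta(q/D_n,y)=y,\qquad X_2^n\theta=0\ \text{ on }\{x_1=q_1/D_n\},\qquad X_1^n\theta=0 .$$
Along the characteristics, $\partial_y\theta$ solves a linear equation with coefficient $-\partial_yL_n^a=O(D_n)$, for a total time at most $2/D_n$. Hence $\partial_y\theta\asymp1$. Since $X_1^n(X_2^n\theta)=\Omega(L_n)\partial_y\theta$, we also have $|X_2^n\theta|\le C2^{-n}$.

The functions $\theta_q$ are tame, uniformly in $q$. Indeed, each derivative of the characteristic flow solves a linear equation with coefficient $O(D_n)$. Its forcing term is polynomial in lower derivatives of the flow and in derivatives of $L_n$. Tameness follows by induction on the order.

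Let $\tilde\theta=\theta*\eta$ be the convolution in $y$ with a standard nonnegative mollifier of width $2^{-n}$. Then $\partial_y\tilde\theta\asymp1$ and $|\partial^2_y\tilde\theta|\le C2^n$. Moreover,
$$X_a^n\tilde\theta=(X_a^n\theta)*\eta+\int\big(L_n^a(x,y)-L_n^a(x,y-t)\big)\,\partial_y\theta(x,y-t)\,\eta(t)\,dt=O(D_n2^{-n}).$$
By Lemma 5, $X_a\tilde\theta=O(D_n2^{-n})$ as well.

Choose a smooth $\zeta$ supported in $(-1,1)$ with $\sum_{m\in\mathbb Z}\zeta(t-m)^2=1$. Put $\zeta_q(x)=\zeta(D_nx_1-q_1)\,\zeta(D_nx_2-q_2)$, and define
$$\Psi_n=\Big(\sum_{q\equiv c\ (\mathrm{mod}\ 2)}\zeta_q\,\exp(\mathrm i\,2^n\tilde\theta_q)\Big)_{c\in\{0,1\}^2}.$$
Within each component, the summands have disjoint supports. Thus $|\Psi_n|^2=\sum\zeta_q^2=1$, and $|\partial_y\Psi_n|^2=4^n\sum\zeta_q^2(\partial_y\tilde\theta_q)^2\asymp4^n$. The remaining bounds and tameness follow by differentiation. ∎

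### 4.3. The diffeomorphism

Write $\mathbb R^{19}=\mathbb R^3\times\mathbb C^4\times\mathbb C^4$. Put $t_n=2^{-n/2}$ and $\Psi_0=\Psi_1$. We define diffeomorphisms $\Phi_0=\mathrm{id},\Phi_1,\Phi_2,\dots$, with the indices $k\ge1$ grouped into consecutive stages $n=1,2,\dots$

During stage $n$, up to exchanging the names of the two $\mathbb C^4$ factors,
$$\Phi_k(\xi,w,w')=\big(t_n\xi,\ \ t_n(w+\Psi_n(\xi)),\ \ t'(w'+\Psi_{n\pm1}(\xi))\big),\qquad0<t'\le t_n. \tag{7}$$
The stage starts with $t'=t_n$ and with $\Psi_{n-1}$ in the last component. It has the following $2n^2+2$ steps.

1. Halve $t'$, $n^2$ times.
2. Replace $\Psi_{n-1}$ by $\Psi_{n+1}$.
3. Double $t'$, $n^2$ times.
4. Multiply the whole map by $2^{-1/2}$.

After exchanging names, this gives the start of stage $n+1$. The stage $n(k)$ containing $k$ satisfies $n(k)\asymp k^{1/3}$. Put $n(0)=1$.

For $k\ge1$, the map $G_k=\Phi_{k+1}\Phi_k^{-1}$ is either one of five positive diagonal linear maps, or the shear that adds
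$$2^{-n^2}t_n\,(\Psi_{n+1}-\Psi_{n-1})(\xi/t_n)$$
to one $\mathbb C^4$ coordinate. By tameness, these shears tend to the identity in every $C^l$ norm.

Each $\Phi_k$ sends the unit ball into the ball of radius $3$. On the latter ball, $G_k$ agrees with a diffeomorphism $\hat G_k$ supported in an open ball of fixed radius $R$, such that the derivatives of $\hat G_k^{\pm1}$ of each order are bounded uniformly in $k$. For shears with large $n$, multiply the displacement by a fixed cutoff function. The finitely many other maps are isotopic to the identity, so isotopy extension applies to them.

Let $o_k=3Rk\,e_1$, where $e_1$ is a unit vector. Define
$$\varphi(P)=o_{k+1}+\hat G_k(P-o_k)\quad\text{if }|P-o_k|\le R,\ k\ge0,$$
and $\varphi(P)=P+3Re_1$ elsewhere. This is a diffeomorphism, and all derivatives of $\varphi^{\pm1}$ are bounded. Take $z=0$ and $\varepsilon_k=1$. On the unit ball, which contains $N_k$ for $k\ge1$, we have $\varphi^k=o_k+\Phi_k$.

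**The hypotheses hold.** Let $V=\mathbb R\partial_y$, and let
$$S=\operatorname{span}(X_1,X_2)\times\mathbb C^4\times\mathbb C^4.$$
This hyperplane field is uniformly transverse to $V$. With $n=n(k)$, formula (7) and Lemma 6 give
$$\|A_k|_S\|\le Ct_nD_n=:a_k,\qquad|A_k\partial_y|\asymp t_n2^n,\qquad|\partial_y^2\varphi^k|\le Ct_n4^n. \tag{8}$$
Therefore $E_k\le a_k$ and $F_k=\|A_k\|\asymp2^{n/2}$. A unit vector of $S$ is within $a_k/F_k$ of $S_k$, so $S_\infty=S$. For large $k$ we get
$$\Lambda_k\asymp n,\qquad \Delta_k\le CD_n=O(\Lambda_k^{1+2\kappa}).$$

The numbers $Q_i$ are bounded, and $R_{j,i}\le C2^{(n(j)-n(i))/2}$. This gives (N1), and also
$$c_j\le C\,2^{n(j)/2}\sum_{n\ge n(j)}n^2D_n2^{-n}\le C\,2^{-n(j)/3}.$$
So (H) and the stated rates hold.

**The conclusion fails.** Suppose that the iterates are uniformly Lipschitz on a $C^1$ hypersurface $W\ni0$. By (8), vectors outside $S$ have unbounded images. So $W$ is tangent to $S$ near $0$.

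It follows that $W$ is transverse to $\mathbb R^3\times0\times0$. Near $0$, the intersection is a $C^1$ surface through $0$ tangent to $\operatorname{span}(X_1,X_2)$. This surface is the graph of a solution excluded by Lemma 5. ∎

## 5. Proof of Theorem C

The new step is estimate (10). After it, we use the classical sequence-space method of Perron and Irwin [I].

Using finitely many charts and translations, write $\varphi$ near $z_k$ as $x\mapsto B_kx+g_k(x)$ on a fixed ball of $\mathbb R^2$. Here $g_k(0)=0$ and $Dg_k(0)=0$. The matrices $B_k^{\pm1}$ and the $C^l$ norms of $g_k$ are uniformly bounded. We compute all quantities with $A_k=B_{k-1}\cdots B_0$, which changes them only by bounded factors.

**The linear estimate.** Choose most contracted unit vectors $e_k$, and put $t_{j,k}=|\sin\angle(e_j,e_k)|$. These numbers satisfy the triangle inequality. For $j\le k$ we have $\max(E_k,F_kt_{j,k})\le|A_ke_j|\le G_{j,k}E_j$, so
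$$\max(H_k,t_{j,k})\le G_{j,k}E_j/F_k. \tag{9}$$
In particular, $t_{k,k+1}\le CH_k$.

The terms $j=0$ of the hypothesis give $\sum H_k<\infty$. So the lines $\mathbb Re_k$ converge to a line $\mathbb Re$, where $e=e_\infty$ is a unit vector. Set
$$h_j=\sup_{k\ge j}(H_k+t_{k,\infty}),\qquad r_j=F_jh_j,\qquad \Sigma_j=\sum_{k\ge j}H_k\max(H_k,t_{j,k}).$$
Then $h_j$ is nonincreasing, and $h_j\le C\sum_{i\ge j}H_i\to0$.

We have $t_{j,j}=0$ and
$$t_{j,k+1}^2-t_{j,k}^2\le CH_k\max(H_k,t_{j,k}).$$
Hence $t_{j,k}^2\le C\Sigma_j$ for $j\le k\le\infty$. Also $H_k^2\le\Sigma_j$ for $k\ge j$. It follows that $h_j^2\le C\Sigma_j$. By (9),
$$\sum_j\frac{r_j^2}{E_j}\le C\sum_j\frac{F_j^2}{E_j}\,\Sigma_j\le C\sum_j\sum_{k\ge j}\frac{E_k}{F_k^2}\,G_{j,k}F_j^2<\infty. \tag{10}$$
Since $r_j\ge E_j$, this also gives $\sum r_j<\infty$.

**The curve.** Let $f\perp e$ be a unit vector. Then $|A_ke|\le r_k$ and $F_k-r_k\le|A_kf|\le F_k$. Define linear forms $\alpha_j,\beta_j$ by
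$$v=\alpha_j(v)A_je+\beta_j(v)A_jf.$$
Since $|\det A_j|=E_jF_j$, Cramer's rule gives $\|\alpha_j\|\le1/E_j$ and $\|\beta_j\|\le h_j/E_j$.

Let $\mathcal X$ be the Banach space of sequences $x=(x_k)_{k\ge0}$ in $\mathbb R^2$ with finite norm $\sup|x_k|/r_k$. Since $|A_kf|/r_k\to\infty$, the solutions of $x_{k+1}=B_kx_k$ in $\mathcal X$ are the multiples of $\xi=(A_ke)_k$. On a small ball of $\mathcal X$, define
$$\mathcal T(x)_k=\sum_{j<k}\alpha_{j+1}(g_j(x_j))\,A_ke-\sum_{j\ge k}\beta_{j+1}(g_j(x_j))\,A_kf .$$

For $j\ge k$ we have $F_kh_{j+1}\le r_k$. So the $j$-th term is the composition of $x\mapsto g_j(x_j)$ with a linear map $\mathbb R^2\to\mathcal X$ of norm at most $1/E_{j+1}\le C/E_j$. The map $x\mapsto g_j(x_j)$ has $C^l$ norm at most $Cr_j^2$. By (10), $\mathcal T$ is $C^l$, with $\mathcal T(0)=0$ and $D\mathcal T(0)=0$.

By construction, $\mathcal T(x)_{k+1}=B_k\mathcal T(x)_k+g_k(x_k)$. Thus $x$ is an orbit of the nonlinear maps if and only if $x-\mathcal T(x)\in\mathbb R\xi$. By the inverse function theorem, the orbits near $0$ in $\mathcal X$ form a $C^l$ curve
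$$x(t)=(\mathrm{id}-\mathcal T)^{-1}(t\xi),\qquad x_0'(0)=e .$$
Let $W=\{x_0(t):|t|<t_0\}$ with $t_0$ small. The Lipschitz estimate follows from $|x_k(t)-x_k(t')|\le Cr_k|t-t'|$. Every orbit of sufficiently small norm in $\mathcal X$ is one of the $x(t)$, which gives the last assertion. ∎
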